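# Exact multi-field Cuscutons and their stable bounces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we first classify the first-derivative theories of $\mathcal N$ scalar fields, minimally coupled to gravity, in which a clock field is frozen on every background. Each is specified by a Lorentz-invariant Hamiltonian density for the other $\mathcal N-1$ fields and one arbitrary function. Then, we derive a criterion for linear stability at all wavelengths, which is regular at $H=0$ and sharp up to borderline cases. The square-root model of Hosseini Mansoori and Molaee fails it: along a generic turning trajectory a band of modes diverges in finite time. That model also has a ghost on nearby inhomogeneous backgrounds. In its place we give, for every $\mathcal N\ge2$, a model whose flat FLRW solutions are all explicit, geodesically complete and linearly stable bounces. Its field space is curved for $\mathcal N\geq3$. Finally, a Hamiltonian analysis shows that on every closed initial slice of this model, however inhomogeneous, the lapse is unique and positive, and exactly $\mathcal N-1$ scalar modes propagate, none of them a ghost.

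## 1 Introduction

Modified gravity can remove the big bang singularity, but usually at the price of a new degree of freedom. The Cuscuton [2] is an exception, since its field equation is a constraint on the slices where the field is constant [3, 4]. This idea has been extended to higher-derivative single-field theories [5] and to spatially covariant gravity [6, 7]. In the latter setting it is known that a Hamiltonian linear in the lapse removes a full mode only under a further condition on the constraint algebra, which ordinary matter couplings can spoil [6–9].

A Cuscuton accompanied by ordinary matter can drive a bounce with healthy linear perturbations [10–12]. An entropy field can generate a nearly scale-invariant spectrum [13], and the scenario remains weakly coupled at cubic order [14]. The bounce of loop quantum cosmology has also been reproduced in this way [15]. In all these models the square root involves one field only.

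Hosseini Mansoori and Molaee [1] proposed a multi-field version, with a field-space metric inside the square root. They found that the adiabatic mode is frozen on an FLRW background, and concluded that the bounce is stable if the field space is Lorentzian. Their stability conclusion rests on the sign of a kinetic term in an action that still contains an auxiliary variable. Moreover, their Hamiltonian analysis finds $\mathcal N$ scalar modes in general, rather than $\mathcal N-1$.

It is therefore natural to ask which multi-field theories are truly Cuscutons, and which of their bounces are stable. We answer both questions under explicit non-degeneracy assumptions. The answers show that the stability claim of [1] fails for the model proposed there. They also lead to a model in which the claim holds in a stronger form, with stability at every wavelength and a mode count that needs neither symmetry nor smallness.

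The plan is the following. Section 2 contains the classification, and Section 3 the background equations and exact bounces. The stability criterion is derived and applied in Section 4. Section 5 gives the non-linear Hamiltonian analysis, and Section 6 our conclusions. Appendix A exhibits the ghost of the square-root model. We set $M_p=1$.

## 2 Building the general multi-field Cuscuton

Let us start from

$$
S=\int d^4x\sqrt{-g}\,\Big(\frac R2+P(\phi^a,\partial_\mu\phi^a)\Big),\qquad a=1,\dots,\mathcal N, \tag{2.1}
$$

where $P$ is smooth and invariant under Lorentz transformations and spatial reflections. The model of [1], on its bouncing branch, is

$$
P=-\mu^2\sqrt{2X}-V(\phi^a),\qquad 2X=-G_{ab}\,\partial_\mu\phi^a\partial^\mu\phi^b . \tag{2.2}
$$

The scalar equations contain no second derivatives of the metric, and the Einstein equations contain none of the scalars. Hence the scalar modes on any background are governed by the characteristic matrix

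$$
\mathcal M_{ab}(\xi)=\frac{\partial^2P}{\partial\phi^a_\mu\,\partial\phi^b_\nu}\,\xi_\mu\xi_\nu,\qquad \phi^a_\mu\equiv\partial_\mu\phi^a . \tag{2.3}
$$

We call the theory an *exact Cuscuton*, on an open set of fields and gradients, if there is a smooth, Lorentz-covariant, timelike direction $n_\mu(\phi,\partial\phi)$ with three properties.

1. It is hypersurface orthogonal for every field configuration.
2. With $\xi_\mu=(\omega,k_i)$ in the rest frame of $n$, the polynomial $\det\mathcal M$ has degree at most $2\mathcal N-2$ in $\omega$. That is, one pair of frequencies is missing.
3. The frozen field is the one that labels the hypersurfaces. This is made precise below Eq. (2.5).

All statements in this section are local in the space of fields and gradients.

We first show that property 1 forces the hypersurfaces to be level sets of a function of the fields. Work in flat space and write $n_\mu\propto(1,m_j)$. The Frobenius condition says that $(\partial_i-m_i\partial_0)m_j$ is symmetric in $i,j$.

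The second derivatives of the fields at a point are arbitrary, so we may take $\partial_\mu\partial_\nu\phi^a=e^a\xi_\mu\xi_\nu$. It follows that $e^a\xi_\mu\,\partial m_j/\partial\phi^a_\mu$ is parallel to $\xi_j-m_j\xi_0$ for all $\xi$. Two linear maps that are everywhere parallel are proportional if one has rank three. Thus, at fixed $\phi^a$,

$$
dm_j=w_a\,\eta^a_j,\qquad \eta^a_j\equiv d\phi^a_j-m_j\,d\phi^a_0 , \tag{2.4}
$$

for some functions $w_a$. The exterior derivative of this equation is

$$
(dw_a+w_aw_b\,d\phi^b_0)\wedge\eta^a_j=0 .
$$

By Cartan's lemma, the one-forms in parentheses lie in the span of the $\eta_j^a$ for each $j$ separately. The three spans intersect trivially, so these one-forms vanish. Integrating gives $w_a=c_a/(c_b\phi^b_0+\tilde c_0)$, and then (2.4) gives

$$
n_\mu\propto c_a(\phi)\,\phi^a_\mu+\tilde c_\mu(\phi).
$$

Lorentz covariance sets $\tilde c_\mu=0$. The remaining Frobenius condition says that the pullback of $c\wedge dc$ vanishes for an open set of gradients, so $c\wedge dc=0$. Therefore $c\propto d\varphi$ for some function $\varphi(\phi^a)$, which we call the *clock*.

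We now use field coordinates $(\varphi,\chi^I)$, with $I=1,\dots,\mathcal N-1$, and define

$$
y=\sqrt{-(\partial\varphi)^2},\qquad n_\mu=-\frac{\partial_\mu\varphi}{y},\qquad v^I=n^\mu\partial_\mu\chi^I,\qquad s^I_i=D_i\chi^I , \tag{2.5}
$$

where $D_i$ is the derivative along the slices. Then $P=P(y,v,s,\varphi,\chi)$, and property 3 is the requirement that $\partial_v^2P$ be invertible. We can thus perform a Legendre transformation,

$$
p_I=\frac{\partial P}{\partial v^I},\qquad E(y,p,s,\varphi,\chi)=p\cdot v-P , \tag{2.6}
$$

where a dot denotes contraction of field indices. It obeys $v=\partial_pE$, $\partial_sP=-\partial_sE$ and $\partial_yP=-\partial_yE$.

The $\omega^2$ part of $\mathcal M$ is the Hessian of $P$ in $(y,v)$. Its determinant is $-\det(\partial_v^2P)\,\partial_y^2E$. Hence the $\omega^{2\mathcal N}$ term of $\det\mathcal M$ vanishes identically if and only if

$$
E=E_0(p,s,\varphi,\chi)+y\,E_1(p,s,\varphi,\chi). \tag{2.7}
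$$

The Hessian then has the null vector $e=(1,\partial_pE_1)$, and differentiation along $e$ is $\partial_y$ at fixed $p$. The adjugate of the Hessian is $\det(\partial_v^2P)\,e\otimes e$. So the $\omega^{2\mathcal N-1}$ term of $\det\mathcal M$ vanishes exactly when the $\omega k_i$ term of $\mathcal M(e,e)$ does.

To compute this term, note that a small gradient $\partial_i\varphi=y\epsilon_i$ is removed by a boost. To first order, the boost leaves $y$ unchanged and sends $v\to v-\epsilon_is_i$ and $s_i\to s_i-\epsilon_iv$. In the rest frame of $n$ we therefore have

$$
\frac{\partial P}{\partial\varphi_i}=-\frac{p\cdot s_i-\partial_pE\cdot\partial_{s_i}E}{y},\qquad \frac{\partial P}{\partial\chi_i}=-\partial_{s_i}E .
$$

Using (2.7), the $\omega k_i$ term of $\mathcal M(e,e)$ is

$$
2\omega k_i\Big[\partial_y\frac{\partial P}{\partial\varphi_i}+\partial_pE_1\cdot\partial_y\frac{\partial P}{\partial\chi_i}\Big]=\frac{2\omega k_i}{y^2}\Big(p\cdot s_i-\partial_pE_0\cdot\partial_{s_i}E_0\Big).
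$$

The function $E_1$ has cancelled, and we are left with

$$
\partial_pE_0\cdot\partial_{s_i}E_0=p\cdot s_i . \tag{2.8}
$$

This is the Dirac–Schwinger condition [16, 17] for $E_0$ to be the Hamiltonian density of a Lorentz-invariant theory of the fields $\chi^I$. Every step can be reversed, so we have the following result.

**Classification.** *The exact Cuscutons are precisely the Legendre transforms of $E=E_0+yE_1$, where $E_0$ and $E_1$ are $O(3)$-invariant, $\partial_p^2E$ is invertible, and $E_0$ obeys (2.8). The function $E_1$ is otherwise arbitrary.*

For $\mathcal N=1$ this returns the Cuscuton of [2]. The bounces of [10–15] have $E_1=E_1(\varphi)$, but the class is much larger. For instance, $E_0=\frac12(p^2+s^2)+V$ and $E_1=f+\frac12(c_1p^2+c_2s^2)$ give

$$
P=\frac{v^2}{2(1+c_1y)}-\frac12(1+c_2y)s^2-V-fy ,
$$

with $V,f,c_1,c_2$ arbitrary functions of all the fields.

The model (2.2) is not in this class. At $s=0$ its square root is homogeneous of degree one in $(y,v)$, so $E_0=V$ there for any choice of clock. At first order in $s$, Eq. (2.8) would then require $p\equiv0$. No smooth modification of the gradient terms can repair this.

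## 3 Background cosmology and bounce solutions

In the unitary gauge $\varphi=t$ we have $y=1/N$, where $N$ is the lapse. With $\pi_I=\sqrt\gamma\,p_I$, the action becomes

$$
S=\int d^4x\Big[\pi^{ij}\dot\gamma_{ij}+\pi\cdot\dot\chi-N\sqrt\gamma\Big(\frac{K_{ij}K^{ij}-K^2-R^{(3)}}2+E\Big)-\beta^i\mathcal H_i\Big]. \tag{3.1}
$$

Here $\pi^{ij}=\frac12\sqrt\gamma(K^{ij}-K\gamma^{ij})$, and $\mathcal H_i=-2D_j\pi^j{}_i+\pi\cdot\partial_i\chi$.

In this section and the next we assume (2.7) only at $s=0$. Our formulae therefore cover both the exact Cuscutons and the model (2.2).

For flat FLRW, the volume $U=\sqrt\gamma$ has conjugate momentum $-\frac23K$, and the Hamiltonian is $U(NC+E_1)$. We have defined the constraint $C$ and, for later use, the tension $\tau$ by

$$
C=E_0-\frac{K^2}3,\qquad \tau=E_1-p\cdot\partial_pE_1 .
$$

The equations of motion are $C=0$, $\dot U=NKU$, and

$$
\begin{aligned}
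\dot\chi&=\partial_p(NE_0+E_1),\\
\dot p&=-NKp-\partial_\chi(NE_0+E_1),\\
\dot K&=\tfrac32\big(NC-N\,p\cdot\partial_pE_0+\tau\big).
\end{aligned} \tag{3.2}
$$

With $\{f_1,f_2\}=\partial_\chi f_1\cdot\partial_pf_2-\partial_pf_1\cdot\partial_\chi f_2$, they imply

$$
\dot C=F-NKC,\qquad F\equiv\partial_tE_0+\{E_0,E_1\}-K\tau . \tag{3.3}
$$

Thus $F=0$ is the Cuscuton constraint. On a given solution we relabel the clock so that $t$ is cosmic time, which multiplies $E_1$ by $\dot\varphi$. Then $N=1$, $K=3H$ and $2\dot H=\tau-p\cdot\partial_pE_0$. A bounce requires a sufficiently large tension.

Let us now use the freedom to let $E_1$ depend on a dynamical field. We take $\chi^I=(\psi,Y)$, where $Y$ ranges over any complete Riemannian manifold of dimension $\mathcal N-2$, and consider

$$
P=-\frac12(\partial\psi)^2-\frac12e^{-2\psi/\ell}|\partial Y|^2-V(\psi)-f(\psi)\sqrt{-(\partial\varphi)^2},\qquad f=\mu^2e^{-3\lambda\psi}. \tag{3.4}
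$$

For flat $Y$-space, the field space of the $\chi^I$ is hyperbolic with radius $\ell$. Here $E_0$ is the energy density of a sigma model and $E_1=f$, so (3.4) is an exact Cuscuton. We impose

$$
0<\lambda<\frac1{\sqrt6},\qquad \ell\ge3\lambda,\qquad V+3\lambda V'<0 . \tag{3.5}
$$

Unlike the bounces of [10–15], this model has no potential for the clock. The clock equation is $\nabla_\mu(fn^\mu)=0$, that is,

$$
K=3\lambda\,n^\mu\partial_\mu\psi . \tag{3.6}
$$

In any solution, the local volume is thus proportional to $e^{3\lambda\psi}$ along the normals. The universe bounces when $\psi$ turns around.

A member of this family that can be solved completely is

$$
\lambda=\tfrac13,\qquad \ell=2,\qquad V=V_1e^{-\psi}-V_0,\qquad V_0,V_1>0 . \tag{3.7}
$$

It satisfies (3.5), because $V+V'=-V_0$. By (3.6) we can normalize $a^3=e^\psi$. The $Y$ equation then says that $Y$ follows a geodesic with constant speed $j$. With $\tau=f\dot\varphi$, the two Einstein equations and the $\psi$ equation are

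$$
\frac32H^2=V_0-\frac{V_1+j^2/2}{a^3},\qquad 2\dot H=\tau-9H^2-\frac{j^2}{a^3},\qquad 3\dot H+9H^2=\tau+\frac{V_1-j^2/2}{a^3}.
$$

They give $\dot H=V_0-\frac32H^2>0$. Up to a shift of $t$, the general solution is

$$
a^3=\frac{V_1+j^2/2}{V_0}\cosh^2\!\Big(\frac32H_0t\Big),\qquad H_0^2=\frac23V_0,\qquad \tau=2V_0+6H^2+\frac{j^2}{a^3}. \tag{3.8}
$$

Since $\tau>0$, the clock is timelike at all times. Since $a$ is bounded below for all $t\in\mathbb R$, the spacetime is causally geodesically complete. The force on the fields, $\tau-V'>0$, points along $\psi$, so the trajectory turns whenever $j\neq0$.

Anisotropy does not prevent the bounce. In Bianchi I, the shear term $\frac12\sigma_{ij}\sigma^{ij}\propto a^{-6}$ is subtracted from the right side of the first equation above, and $\sigma_{ij}\sigma^{ij}$ from that of the second. Hence $|H|<H_0$, $\sigma_{ij}\sigma^{ij}<2V_0$, and

$$
\dot H=V_0-\tfrac32H^2+\tfrac12\sigma_{ij}\sigma^{ij}.
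$$

Every such solution therefore exists for all time and bounces exactly once.

## 4 Cosmological perturbations

Scalar fields have no anisotropic stress at linear order, so tensor and vector perturbations obey their usual equations. We turn to the scalar sector, for a general theory and any $\mathcal N$.

### 4.1 Quadratic Hamiltonian in the unitary gauge

We take $N=1+\alpha$ and $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$, and write

$$
Q=\delta\chi,\qquad r=\delta p,\qquad \kappa=\delta K,\qquad q=k/a .
$$

The variables $Q$ and $r$ are gauge invariant, since they are measured on slices of constant $\varphi$. At small gradients, $E=E_0+yE_1+\frac12Z_{IJ}s^I_is^J_i+O(s^4)$, with $E_0$ and $E_1$ evaluated at $s=0$. On the background we define

$$
u=\partial_pE_0,\qquad A=\partial_p^2E,\qquad b=Zu-p,\qquad \tau_*=\tau-b\cdot u,\qquad Z_*=Z+\frac{b\otimes b}{\tau_*}. \tag{4.1}
$$

We work on a compact time interval on which $\tau$ and $\tau_*$ do not vanish. The interval may contain the bounce.

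For the shear $\sigma^i{}_j=(\hat k^i\hat k_j-\frac13\delta^i_j)\sigma$, the momentum constraint gives $\sigma=\kappa+\frac32p\cdot Q$. To second order, the Hamiltonian density in (3.1) is then

$$
U(NC+E_1)+a^3\Big[\frac{\sigma^2}3+\frac{q^2}2\,Q\cdot ZQ-q^2\zeta^2-2q^2\alpha\zeta\Big], \tag{4.2}
$$

with $U=a^3e^{3\zeta}$ and canonical pairs $(U,-\frac23K)$ and $(\chi,Up)$. Hamilton's equations and the $\alpha$ constraint are

$$
\begin{aligned}
\dot\zeta&=H\alpha-\tfrac12\,p\cdot Q,\\
\dot Q&=\delta\big[\partial_p(NE_0+E_1)\big],\\
\dot r&=-\delta\big[NKp+\partial_\chi(NE_0+E_1)\big]-q^2ZQ,\\
\dot\kappa&=\tfrac32\,\delta\big[NC-N\,p\cdot\partial_pE_0+\tau\big]-q^2(\zeta+\alpha),\\
2q^2\zeta&=\delta C=\delta E_0-2H\kappa .
\end{aligned} \tag{4.3}
$$

The middle three equations are the linearization of (3.2) plus terms in $q^2$. Using (3.3), they give

$$
\frac{d}{dt}\delta C=\delta F-3H\delta C-q^2u\cdot ZQ+2Hq^2(\zeta+\alpha).
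$$

We compare this with the time derivative of $2q^2\zeta$, computed from the first equation. The lapse cancels, and we obtain $\delta F=q^2\,b\cdot Q$, or

$$
\tau\kappa=\partial_\chi F\cdot Q+\partial_pF\cdot r-q^2\,b\cdot Q . \tag{4.4}
$$

Differentiating once more and collecting the terms in $\alpha$, we find

$$
\tau_*(q^2+W)\,\alpha=q^2\,b\cdot Ar+O\big((1+q^2)|Q|+|r|\big), \tag{4.5}
$$

where

$$
\tau_*W=\tfrac32\,\tau\,p\cdot u+\{F,E_0\}-3H\,p\cdot\partial_pF . \tag{4.6}
$$

Here and below, $O(\cdot)$ denotes terms whose bounds depend on the background but not on $k$.

Where $q^2+W\ne0$, Eqs. (4.4) and (4.5) and the last line of (4.3) determine $\kappa$, $\alpha$ and $\zeta$. What remains is a closed system for $(Q,r)$, which describes $\mathcal N-1$ modes. Reversing the two differentiations shows that each of its solutions solves all of (4.3). We have nowhere divided by $H$.

### 4.2 Stability at all wavelengths

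Suppose first that $W>0$. Then (4.5) gives

$$
\alpha=\frac{b\cdot Ar}{\tau_*}+O\Big(|Q|+\frac{|r|}{1+q^2}\Big).
$$

Let us introduce

$$
z=Q-\frac{b\cdot Q}{\tau}\,u,\qquad\text{so that}\qquad Q=z+\frac{b\cdot z}{\tau_*}\,u .
$$

From (4.3) and (4.4) we have $\dot Q=Ar+u\alpha+O(|Q|)$ and $\dot r=-q^2\big(ZQ-p\,(b\cdot Q)/\tau\big)+O(|Q|+|r|)$. In terms of $z$, these become

$$
\dot z=Ar+O\Big(|z|+\frac{|r|}{1+q^2}\Big),\qquad \dot r=-q^2Z_*z+O(|z|+|r|). \tag{4.7}
$$

If $A$ and $Z_*$ are positive definite, then so is

$$
\mathcal E=r\cdot Ar+(1+q^2)\,z\cdot Z_*z .
$$

The terms $q^2\,r\cdot AZ_*z$ cancel in $\dot{\mathcal E}$, and all other terms are $O(\mathcal E)$. Therefore

$$
\mathcal E(t)\le e^{c|t-t'|}\,\mathcal E(t'), \tag{4.8}
$$

with $c$ independent of $k$. Both $\alpha$ and $\dot\zeta$ are $O(\mathcal E^{1/2})$, so the metric perturbations stay regular as well.

To see that these conditions are also necessary, we use the conserved symplectic form of (4.2). With $\delta U=3a^3\zeta$ and $\delta\pi=a^3(r+3p\zeta)$, it is

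$$
\Omega=a^3\big[dr\wedge dQ+2\,d\zeta\wedge d\sigma\big]. \tag{4.9}
$$

At large $q$, Eq. (4.7) holds for either sign of $W$, and inserting the constraints gives $\Omega\to a^3\,dr\wedge dz$. The short-wavelength action is thus

$$
\frac12\int dt\;a^3\big(\dot z\cdot A^{-1}\dot z-q^2\,z\cdot Z_*z\big).
$$

A negative eigenvalue of $A$ is a ghost. For $A>0$, a negative eigenvalue of $Z_*$ is a gradient instability.

At finite $q$, the second term in (4.9) has rank at most two. The Pfaffian of $\Omega/a^3$ in the coordinates $(Q,r)$ is therefore exactly

$$
1+2\big(\partial_r\zeta\cdot\partial_Q\sigma-\partial_Q\zeta\cdot\partial_r\sigma\big).
$$

Substituting $2q^2\zeta=\delta E_0-2H\kappa$ and $\sigma=\kappa+\frac32p\cdot Q$, and then using (4.4) and (4.6), this becomes

$$
1+\frac{u\cdot\partial_Q\kappa-\partial_\chi E_0\cdot\partial_r\kappa+\frac32p\cdot u-3Hp\cdot\partial_r\kappa}{q^2}=\frac{\tau_*(q^2+W)}{\tau q^2}.
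$$

Let $\Phi(t)$ be a fundamental matrix of the $(Q,r)$ system. Conservation of $\Omega$ gives the exact Wronskian identity

$$
a^{3(\mathcal N-1)}\,\frac{\tau_*}{\tau}\Big(1+\frac{a^2W}{k^2}\Big)\det\Phi(t)=\text{const}. \tag{4.10}
$$

Now suppose that $W<0$ at some time and that $a^2W$ is not constant. For an open interval of $k$, the function $k^2+a^2W$ then takes both signs. Starting at a time where it is nonzero, we reach a first zero at a finite later time. By (4.10), $\det\Phi$ diverges there, so some solution $(Q,r)$ is unbounded. We arrive at the following result.

**Stability criterion.** *On a compact time interval with $\tau\tau_*\neq0$, the conditions*

$$
A>0,\qquad Z_*>0,\qquad W>0 \tag{4.11}
$$

*imply that all modes are regular and obey the uniform bound (4.8), with no ghost or gradient instability. A negative eigenvalue of $A$ or $Z_*$ gives a ghost or a gradient instability. If $W$ is negative somewhere and $a^2W$ is not constant, a band of modes diverges in finite time.*

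In the exceptional case where $a^2W$ is a negative constant, the lapse equation is degenerate at $k^2=-a^2W$ at all times.

### 4.3 Application to the two models

For the square-root model (2.2), we choose field coordinates in which the trajectory is $\chi=0$, with $G_{\varphi I}=0$ along it. Writing $\dot\phi_0=\sqrt{2X}$, we have $E_0=V$ and

$$
p=u=b=0,\qquad \tau=\tau_*=\mu^2\dot\phi_0,\qquad A^{-1}=Z=-\frac{\mu^2}{\dot\phi_0}\,G_{IJ}.
$$

The first two conditions in (4.11) require $G_{IJ}<0$, which is the Lorentzian signature found in [1]. However, $\partial_pF=A\,\partial_\chi V$, so (4.6) gives

$$
W=-\frac{\partial_\chi V\cdot A\,\partial_\chi V}{\tau}=-\dot\theta^2 . \tag{4.12}
$$

Here $|\dot\theta|=|V_\perp|/\mu^2$ is the turning rate of the trajectory, and $V_\perp$ is the normal part of the gradient of $V$.

The third condition therefore fails. Unless $a|\dot\theta|$ is constant, entropy perturbations diverge as they reach $k=a|\dot\theta|$. For two fields, (4.9) shows that the true kinetic coefficient is

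$$
\frac{\mu^2}{\dot\phi_0}\Big(1-\frac{a^2\dot\theta^2}{k^2}\Big).
$$

The second term arises from eliminating the auxiliary variable, and is absent from the analysis of [1]. A negative kinetic term at long wavelengths need not be harmful [18], but the divergence at its zero is.

A straight trajectory does not give a predictive model either. For $V_\perp=0$, the background equations reduce to

$$
V=3H^2,\qquad \frac{dV}{d\phi_0}=3\mu^2H,\qquad 2\dot H=\mu^2\dot\phi_0 .
$$

They force $H=\frac12\mu^2\phi_0$ and $V=\frac34\mu^4\phi_0^2$, up to a shift of $\phi_0$. They are then solved by *every* increasing function $\phi_0(t)$, so $a(t)$ is undetermined.

For the model (3.4), $A^{-1}$ and $Z$ both equal the positive sigma-model metric. Hence $b=0$ and $\tau_*=\tau>0$. Also $F=\tau(3\lambda p_\psi-K)$, and (4.6) gives

$$
W=\tfrac32(\dot\psi^2+X_t)-3\lambda V'-\frac{3\lambda}\ell X_t-9\lambda^2\dot\psi^2,\qquad X_t=e^{-2\psi/\ell}|\dot Y|^2 .
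$$

Using the Friedmann equation $3\lambda^2\dot\psi^2=\frac12(\dot\psi^2+X_t)+V$, we obtain

$$
W=(1-6\lambda^2)\dot\psi^2+\Big(1-\frac{3\lambda}\ell\Big)X_t-V-3\lambda V' . \tag{4.13}
$$

This is positive by (3.5). Thus *every flat FLRW solution of (3.4) and (3.5) satisfies (4.11) at all times*. In particular, the bounces (3.8), for which $W=\tau/2$, are stable at all wavelengths, however fast the trajectory turns.

## 5 Hamiltonian analysis of the exact Cuscutons

We now drop all symmetry assumptions and take the slices to be closed. For an exact Cuscuton, the Hamiltonian in (3.1) is

$$
H_T=\int d^3x\,\big(N\mathcal C+\sqrt\gamma\,E_1+\beta^i\mathcal H_i\big),\qquad \mathcal C=\sqrt\gamma\Big(\frac{K_{ij}K^{ij}-K^2-R^{(3)}}2+E_0\Big).
$$

The lapse and shift are Lagrange multipliers. The three constraints $\mathcal H_i$ generate spatial diffeomorphisms and are first class.

Since $E_0$ contains no derivatives of $\gamma_{ij}$, the mixed gravity–matter terms cancel in the bracket of two smeared constraints. The gravitational part is standard, and the matter part follows from one integration by parts. The result is

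$$
\{\mathcal C[N],\mathcal C[N']\}=\int d^3x\,(N\partial_iN'-N'\partial_iN)\Big[\mathcal H^i+\sqrt\gamma\big(\partial_pE_0\cdot\partial_{s_i}E_0-p\cdot s^i\big)\Big].
$$

This vanishes weakly by (2.8), which is the type of consistency condition found in [6–9].

Preservation of $\mathcal C$ therefore gives a new constraint that is independent of $N$,

$$
\mathcal D=\partial_t\mathcal C+\Big\{\mathcal C,\int d^3x\sqrt\gamma\,E_1\Big\}\approx0 .
$$

Preservation of $\mathcal D$ is a linear second-order equation for the lapse, with operator $\mathcal LN=\{\mathcal D,\mathcal C[N]\}$. When $\mathcal L$ is invertible, the procedure ends and $(\mathcal C,\mathcal D)$ is a second-class pair. The number of degrees of freedom is then

$$
\frac12\big[12+2(\mathcal N-1)-6-2\big]=2+(\mathcal N-1). \tag{5.1}
$$

On FLRW, $\mathcal L$ is proportional to $\tau_*(q^2+W)$. Invertibility of an elliptic operator is an open condition, so (5.1) holds for all data near any background with $\tau_*\ne0$ and $W>0$.

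For the model (3.4) we can remove the restriction to nearby data. The constraint $\mathcal D$ is Eq. (3.6), $K=3\lambda v$, with $v=n^\mu\partial_\mu\psi$. Let

$$
X_t=e^{-2\psi/\ell}|n^\mu\partial_\mu Y|^2,\qquad X_s=e^{-2\psi/\ell}|DY|^2 .
$$

The square root contributes $-(f/N)\gamma_{\mu\nu}$ to the stress tensor. The Raychaudhuri equation and the $\psi$ equation are therefore

$$
\begin{aligned}
n^\mu\partial_\mu K&=\frac{D^2N}N-\sigma_{ij}\sigma^{ij}-\frac{K^2}3-v^2-X_t+V+\frac{3f}{2N},\\
n^\mu\partial_\mu v&=-Kv+\frac{D_i(ND^i\psi)}N-V'+\frac{3\lambda f}N+\frac{X_s-X_t}\ell .
\end{aligned}
$$

We equate the first line to $3\lambda$ times the second, and use $f^{-1}D_i(fN)=D_iN-3\lambda ND_i\psi$. This gives

$$
-D_i\big[f^{-1}D^i(fN)\big]+\mathcal W\,N=\frac32(1-6\lambda^2)\,f, \tag{5.2}
$$

where

$$
\mathcal W=\sigma_{ij}\sigma^{ij}+(1-6\lambda^2)v^2+\Big(1-\frac{3\lambda}\ell\Big)X_t+\frac{3\lambda}\ell X_s-V-3\lambda V' . \tag{5.3}
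$$

On FLRW this reduces to (4.13), which checks the perturbative calculation independently.

By (3.5), $\mathcal W>0$ for arbitrary smooth data. As an equation for $fN$, Eq. (5.2) is then self-adjoint and coercive, so it has a unique smooth solution. At a minimum of $fN$ the first term is non-positive, and hence $\mathcal WN\ge\frac32(1-6\lambda^2)f>0$ there. It follows that $N>0$ everywhere.

Finally, the characteristic matrix of (3.4) is block diagonal on every background,

$$
\mathcal M=\mathrm{diag}\Big(\frac fy\,k^2,\ \ G^{(\chi)}_{IJ}\,(\omega^2-k^2)\Big),
$$

where $G^{(\chi)}$ is the positive sigma-model metric. We conclude as follows.

**Non-linear mode count.** *For the model (3.4) and (3.5), every smooth solution of the constraints on a closed slice has a unique, positive lapse. The theory has two gravitons and exactly $\mathcal N-1$ scalar modes. All of the scalar modes have positive kinetic terms and propagate on the light cone.*

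## 6 Summary and conclusions

In this work, we first classified the first-derivative multi-field theories whose clock is frozen on every background. The clock must be a function of the fields, and the Hamiltonian density must be $E_0+yE_1$, with $E_0$ Lorentz invariant and $E_1$ free.

Then, we reduced the scalar perturbations in variables that are regular at the bounce. Stability requires two short-wavelength conditions and a third condition, on $W$, that controls finite wavelengths. The model of [1] passes the first two, but has $W=-\dot\theta^2$. The family (3.4) passes all three on every flat FLRW solution and contains the exact bounces (3.8). Its mode count and the absence of ghosts hold for arbitrarily inhomogeneous data.

Our results have definite limits. The classification assumes minimal coupling and a single frozen field, namely the clock. The criterion does not decide the borderline cases in which $\tau$, $\tau_*$, $W$ or an eigenvalue of $Z_*$ vanishes. The bound (4.8) concerns linear perturbations on finite time intervals, and we have not proved non-linear well-posedness or non-linear stability. Finally, (3.8) models only the bounce. An exit to a radiation era and the resulting spectra remain to be studied.

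## Appendix A Is the adiabatic mode of the square-root model really frozen?

For the Lagrangian (2.2), the characteristic matrix is

$$
\mathcal M_{ab}=\frac{\mu^2}{\sqrt{2X}}\Big[G_{ab}\,\xi^2+\frac{e_ae_b}{2X}\Big],\qquad e^a=\xi^\mu\partial_\mu\phi^a .
$$

Its determinant is proportional to $(\xi^2)^{\mathcal N-1}\,\Gamma(\xi)$, where $\Gamma=\xi^2+e_ae^a/2X$.

Take the signature $(+,-,\dots,-)$ required in Section 4.3, and consider a point where the gradients are close to their FLRW values. The matrix $-\partial_\mu\phi^a\partial^\mu\phi_b$ then has a simple eigenvalue near $\dot\phi_0^2$, with a timelike eigenvector. We choose this eigenvector as the first member of an orthonormal field-space basis.

In this basis the other gradients are orthogonal to $\partial_\mu\phi^0$. In the rest frame of the latter, we therefore have $\partial_\mu\phi^0=(y,0)$ and $\partial_\mu\phi^I=(0,s^I_i)$.

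Let $\varepsilon_i\geq0$ be the eigenvalues of $\sum_Is^I_is^I_j$, and let $\varepsilon=\sum_i\varepsilon_i$. Then $2X=y^2+\varepsilon$, and

$$
2X\,\Gamma=-\varepsilon\,\omega^2+\sum_i(y^2+\varepsilon-\varepsilon_i)\,k_i^2,\qquad \mathcal M(n)=\frac{\mu^2}{\sqrt{2X}}\,\mathrm{diag}\Big(-\frac{\varepsilon}{2X},1,\dots,1\Big).
$$

Whenever the gradients are not all parallel, $\varepsilon>0$. The adiabatic mode then propagates, with real and finite speeds $c_i^2=(y^2+\varepsilon-\varepsilon_i)/\varepsilon$, and its kinetic term is negative.

No other admissible slicing removes this sign. A slicing is spacelike for all modes when its normal satisfies $\xi^2<0$ and $\Gamma<0$. Up to an overall sign, these normals form a connected set on which $\det\mathcal M\neq0$, so the signature of the kinetic matrix is the same for all of them.

The extra mode counted in [1] is therefore a propagating ghost, unlike the elliptic mode of the single-field theory [3, 4]. Its kinetic term is quadratic in the inhomogeneity, which is why it does not appear in linear perturbations of FLRW.
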